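# A Vectorized Algorithm for Molecular Dynamics at Arbitrary Density and Size Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic molecular dynamics algorithm for $N$ spheres with short range forces. It consists of vector instructions with constant strides and has neither branches nor indirect addressing. Suppose that overlaps are bounded and that no particle moves farther than its own radius in one step. Then the algorithm needs $O(N)$ memory and, amortized, $O(N)$ operations per time step, whatever the radii, the density and the arrangement of the particles. For displacements of up to $v\le N$ radii we show that $\Theta(N\log 2v)$ operations per step are necessary and sufficient for programs that move whole particle records along data-independent addresses. The results are asymptotic, and no simulations are reported.

## 1. Introduction

A molecular dynamics simulation advances $N$ particles of masses $\mu_i$ according to

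$$\mu_i\ddot x_i=F_i^{\rm ext}+\sum_{j\ne i}F_{ij}. \tag{1}$$

Once the forces are known, a predictor–corrector scheme treats each particle separately and is easily vectorized. The difficulty is to find the pairs with $F_{ij}\neq0$. Neighbor lists [1] avoid testing all pairs, but they reach the partners of a particle through addresses that depend on the data.

Buchholtz and Pöschel [2] removed such addresses from the force loop. They cover the container by a lattice with at most one particle per cell and combine shifted copies of the lattice vectors according to a fixed mask. The work is proportional to the number of cells times the size of the mask. It is therefore $O(N)$ only for dense systems of particles of similar size. Their $5\times5$ mask admits a ratio of radii of about $1.27$.

Later methods relax these restrictions by returning to data-dependent addresses. Cell methods can skip empty cells [3]. Multigrid and hierarchical searches [4,5] handle broad size distributions and have been used at size ratios of $100$ [6]. Cluster lists [7,8] vectorize the pair kernel but still look up the clusters through index lists.

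The closest rigorous bound that we know is due to de Berg, Roeloffzen and Speckmann [9]. They assume a common bound $d_{\max}$ on all displacements per step. They update a compressed quadtree in time $O(N\log k')$ if no ball of radius $d_{\max}$ contains more than $k'$ of the points, and they extend this to collision detection under similar conditions. Their structure uses pointers, and linear time requires the large particles to be slow on the scale of the spacing of the small ones. With data-independent addresses, Eppstein, Goodrich and Tamassia [10] construct quadtrees and find nearest neighbors in $O(N\log N)$ operations.

We show that linear work and fixed addresses can be had together, with no condition on density or size dispersion. Particle $i$ is a closed ball with centre $x_i(t)$ and constant radius $r_i>0$ in $\mathbb R^d$. Here $x_i(t)$ is the position at which the forces of step $t$ are evaluated. Some directions may be periodic, in which case $|x-y|$ is the distance to the nearest image. Two spheres *touch* if $|x_i-x_j|\le r_i+r_j$. The label, radius and state of a particle form a *record* of $O(1)$ words. Our preconditions are:

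1. The force $F_{ij}$ vanishes unless $i$ and $j$ touch, and it is computed from their records in $O(1)$ operations.
2. At no step is a point covered by more than $k$ particles, counting periodic images separately.
3. For a given $v\ge1$, we have $|x_i(t+1)-x_i(t)|\le v\,r_i$ for all $i$ and $t$.

A *vector instruction* applies one elementary operation to $n$ elements. The operations are copying, real arithmetic, fixed powers, comparison, selection of one of two values by a bit, and whatever the distance, the force law and the integrator require. Each operand is a scalar constant or an array section with constant nonzero stride. In a *vector program* the sequence of instructions, including all addresses, strides and lengths, depends only on $N$, $v$ and $t$. Its *work* is the sum of the lengths $n$. Constants in $O(\cdot)$ depend only on $d$, $k$, the record length and the cost of the force law and integrator.

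**Theorem 1.** *Under preconditions 1–3 there is a vector program that performs $\tau$ time steps with the exact forces of Eq. (1). It uses $O(N)$ words of memory, $O(\log^3N)$ instructions per step, and total work*

$$O\big(\tau N\log^3(2v)+N\log^3N\big).$$

For bounded $v$ this is $O(N)$ per step, apart from a single setup cost. We know of no earlier linear bound under precondition 3, even for programs that may use pointers. If arbitrary fixed addresses are allowed, the dependence on $v$ can be determined exactly.

**Theorem 2.** *Allow any data-independent sequence of addresses, and the usual operations on integers of $O(\log N)$ bits. Then work $O(\tau N\log(2v)+N\log N)$ suffices. Conversely, let $k\ge2$ and $v\le N$. Every such program that treats records as indivisible, and is correct for all motions obeying the preconditions, needs work $\Omega(\tau N\log 2v)$.*

We keep the lattice and mask of Ref. [2], but lay the lattice over a tree of separating spheres instead of over the container. Several ingredients are known:

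- Sphere separators are due to Miller, Teng, Thurston and Vavasis [11]. We adapt the construction from a dense ball and a sparsely populated layer [12], and find the ball from coordinate quantiles as in Ref. [13].
- Balancing boundaries in such trees and routing through a fixed network with sublinear capacities go back to Refs. [14,15].
- Renewing larger blocks less often is the principle of the oblivious simulation in Ref. [16].
- Searching only for larger partners is standard in hierarchical grids [5,6].

What we add is a cut that remains usable while each particle moves on its own scale, probes that retrieve the large particles, and a lattice on which the changing tree is served by one fixed mask.

## 2. Description of the Algorithm

We use two elementary facts. First, a ball of radius $a$ can be covered by at most $(1+2a/b)^d$ balls of radius $b$. Second,

$$\text{at most }\lambda=3^dk\text{ particles of radius}\ge\rho\text{ touch any sphere of radius }\rho. \tag{2}$$

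Indeed, each such particle contains a ball of radius $\rho$ inside the concentric sphere of radius $3\rho$. Comparing volumes and using precondition 2 gives (2).

We say that $i$ *lies in* the sphere $(c,\rho)$ if $|x_i-c|+r_i\le\rho$. In that case anything that touches $i$ also touches $(c,\rho)$.

### 2.1. Cutting a set of spheres

Besides particles we use *probes*. These are auxiliary spheres which do not move, exert no force and may overlap arbitrarily. Particles and probes together are called *items*.

The input of a cut is a set $S$ of items, a nonempty subset $X\subseteq S$ to be balanced, and a power of two $K\ge d$. In this subsection $x_i$ denotes the position at the time of the cut. Put

$$\gamma=\big\lceil(9+8\sqrt d)^d\big\rceil,\qquad \beta=\frac1{2\gamma+2},\qquad q=\lceil\beta|X|\rceil .$$

**Centre.** For a point $c$, let $\rho(c)$ be the $q$-th smallest of the numbers $|x_i-c|+r_i$ with $i\in X$. Sort $X$ along each axis and take the coordinates of ranks $1,q+1,2q+1,\dots$. Combining these gives at most $\beta^{-d}$ candidate points. Let $c$ be a candidate with least $\rho(c)$, and write $\rho=\rho(c)$. Let $Y$ consist of $q$ items of $X$ that lie in $(c,\rho)$. The new probe is $Q=(c,2\rho)$.

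**Layer.** Put $h=\rho/(4K)$. Halve the shell $\rho<|x-c|\le2\rho$ radially $\log_2K$ times, always keeping a half with no more centres than the other. This gives a layer

$$R-2h<|x-c|\le R+2h$$

containing at most $|S|/K$ centres of $S$.

**Classes.** An item is *small* if $Kr_i<h$, *large* if $r_i\ge2\rho$, and *medium* otherwise. It is *inner* if it is small with $|x_i-c|\le R$, or if it is a probe in $Y$. All other items are *outer*.

The *separator* $Z$ contains no probes. It consists of the small particles with centre in the layer and the medium particles with $|x_i-c|\le2\rho+Kr_i$. The cut produces

$$S_{\rm in}=\{\text{inner items}\}\cup Z,\qquad S_{\rm out}=\{\text{outer items}\}\cup Z\cup\{Q\}.$$

Large particles belong to $S_{\rm out}$ only. The cut is *valid* as long as each particle $i$ of $S$ is within distance $(K-1)r_i$ of $x_i$.

**Lemma 1.**

*(a) $|Z|\le|S|/K+\lambda(33K^3)^d$.*

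*(b) The set $X\setminus Z$ has at most $(1-\beta)|X|+1$ inner items and at most that many outer items.*

*(c) While the cut is valid, every inner item lies in $Q$. Moreover, let a particle $j\in S$ touch an item $i\in S$, with $r_j\ge r_i$. If $i$ is outer, then $j\in S_{\rm out}$. If $i$ is inner, then either $j\in S_{\rm in}$, or $j$ is large and touches $Q$.*

*Proof.* (a) The medium members of $Z$ have radii at least $\rho/(4K^2)$ and centres within $4K\rho$ of $c$. Cover this region by at most $(1+32K^3)^d$ balls of radius $\rho/(4K^2)$. By (2), each contains at most $\lambda$ of these centres. The small members of $Z$ number at most $|S|/K$.

(b) A particle in $Y$ is either small and inner, or medium and in $Z$. The probes in $Y$ are inner. Hence at most $|X|-q$ items of $X\setminus Z$ are outer.

For the inner items, let $\rho^*>0$ be the minimum of $\rho(\cdot)$ over all of space, attained at $c^*$. On each axis, the items of $X$ whose coordinate is within $\rho^*$ of that of $c^*$ occupy at least $q$ consecutive ranks, cyclically if the axis is periodic. One of these ranks was selected. So some candidate is within $\sqrt d\,\rho^*$ of $c^*$, and

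$$\rho\le(1+\sqrt d)\rho^*.$$

Small items therefore have $r_i<\rho/(4K^2)\le\rho^*/2$. Cover $Q$ by at most $\gamma$ balls of radius $\rho^*/2$. By the minimality of $\rho^*$, each contains fewer than $q$ centres of small items of $X$. Thus $X$ has at most $\gamma(q-1)+q\le|X|/2+1$ inner items.

(c) While the cut is valid, item $i$ lies in $(x_i,Kr_i)$. A small inner item thus lies in $(c,R+h)$, and a probe in $Y$ lies in $(c,\rho)$. Both lie in $Q$. Also, two small items can touch only if $|x_i-x_j|<2h$.

Suppose $j\notin S_{\rm out}$. Then $j$ is small and $|x_j-c|\le R-2h$. Since $r_i\le r_j$, the item $i$ is small too, and $|x_i-c|<R$. So $i$ is inner. This proves the assertion for outer $i$.

Now let $i$ be inner. Then $|x_i-c|\le R$, and $j$ touches $Q$. If $j$ is medium, it follows that $|x_j-c|\le2\rho+Kr_j$, so $j\in Z$. If $j$ is small, then so is $i$, and $|x_j-c|<R+2h$. Hence $j$ is inner or in $Z$. ∎

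### 2.2. The tree

Repeated cuts give a binary tree. A node $u$ holds a set $S_u$, divided into $n_u$ *residents* and $b_u$ *guests*. Each particle in $S_u$ is also marked active or passive. At the root all $N$ particles are active residents. When $u$ is cut, the roles are passed on as follows.

- A resident outside $Z$ remains a resident in the child on its side, inner or outer. All other items of a child are guests.
- A particle is active in a child exactly if it is active in $u$ and the child is on its side.

Each particle is therefore active in exactly one leaf. Its *master record* is kept at the last node in which it is a resident. This is either a leaf or the node where it enters the separator.

Both residents and guests must be balanced. We do this with a single weight. Put

$$\eta=\frac1{3d+1},\qquad\alpha=1-\frac\eta2,\qquad p=\frac1\alpha,\qquad\theta=1-\frac\beta8,\qquad M_\ell=\theta^{-\ell}.$$

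The *weight* of $u$ is $w_u=n_u+b_u^{\,p}$. The node also has a *budget* $m_u\ge w_u$, which is $N$ at the root. Its *level* is the integer $\ell$ with $M_{\ell-1}<m_u\le M_\ell$. The root has level $L=O(\log N)$.

Let $J$ be the least integer with $\theta^J\le1-\theta$, and let $\ell_0\ge J$ be a sufficiently large constant. Nodes of level at most $\ell_0$ are leaves, and they hold $O(1)$ items. We assume $L>\ell_0$, since otherwise all pairs can be tested directly.

A node of level $\ell>\ell_0$ is cut with $K=K_\ell$, the least power of two that is at least $M_\ell^\eta$. We take $X$ to be the residents if $n_u\ge b_u^{\,p}$, and the guests otherwise. Neither child is empty, since one contains $Y$ and the other $Q$. A child of weight $w'$ receives the budget

$$m'=w'+\tfrac12\max\{0,\;m_u-w_{\rm in}-w_{\rm out}\}. \tag{3}$$

**Lemma 2.** *For a node of level $\ell>\ell_0$ and budget $m$ we have $|Z|=O(m^{1-\eta})$. There is a constant $C$ such that the budgets of its children satisfy*

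$$(1-\theta)m\le m'\le\theta m,\qquad m\le m_{\rm in}+m_{\rm out}\le m+Cm^\alpha .$$

*In particular, the children have levels between $\ell-J$ and $\ell-1$.*

*Proof.* We omit the index $u$. Since $|S|\le m$ and $3d\eta=1-\eta$, Lemma 1(a) gives $s:=|Z|+1=O(m^{1-\eta})$.

Let $n'$ and $b'$ count the residents and guests of $u$ that are on a given side and not in $Z$. The child on that side has $n'$ residents and at most $b'+s$ guests. We have $b'\le b\le m^\alpha$ and $s=O(m^\alpha)$. By the mean value theorem,

$$(b'+s)^p\le b'^{\,p}+ps(b'+s)^{p-1}\le b'b^{p-1}+O\big(m^{1-\eta}m^{1-\alpha}\big).$$

The last exponent equals $\alpha$. Hence

$$w'\le n'+b'b^{p-1}+O(m^\alpha). \tag{4}$$

Adding over both children gives $w_{\rm in}+w_{\rm out}\le w+O(m^\alpha)$.

Give each resident of $u$ weight $1$ and each guest weight $b^{p-1}$. Then $X$ carries at least half of $w$, and a single item has weight at most $m^\alpha$. By Lemma 1(b), at least $\beta|X|-1$ items of $X$ are not counted in (4). Therefore

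$$w'\le(1-\beta/2)w+O(m^\alpha)\le(1-\beta/4)m,$$

provided $\ell_0$ is large enough.

Now (3) gives $m'\le(m+w')/2\le\theta m$ and $m_{\rm in}+m_{\rm out}=\max\{m,\,w_{\rm in}+w_{\rm out}\}$. The lower bound on $m'$ follows by subtraction. ∎

### 2.3. The lattice and the mask

The shape of the tree depends on the particles. We now store it in a lattice whose shape does not.

Give the root the interval $[0,1)$. Divide the interval $I_u$ of each node between its children in the ratio $m_{\rm in}:m_{\rm out}$. Then $N|I_u|/m_u$ is the product of the factors $m/(m_{\rm in}+m_{\rm out})$ over the proper ancestors of $u$. These have distinct levels, so Lemma 2 gives

$$\kappa\,\frac{m_u}N\le|I_u|\le\frac{m_u}N,\qquad \kappa=\exp\Big(-C\sum_{\ell\ge0}M_\ell^{\alpha-1}\Big)>0. \tag{5}$$

For $1\le\ell\le L$, row $\ell$ of the lattice has $G_\ell$ cells. Here $G_\ell$ is the least power of two that is at least $N/(\kappa M_{\ell-1})$, so $G_\ell=O(N/M_\ell)$. A node of level $\ell$ whose interval begins at $\xi$ occupies cell $\lfloor G_\ell\xi\rfloor$ of row $\ell$.

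**Lemma 3.** *No cell holds two nodes. A child of the node in cell $a$ of row $\ell$ occupies cell $ga+f$ of a row $\ell'$, where*

$$\ell-J\le\ell'<\ell,\qquad g=\frac{G_{\ell'}}{G_\ell}\le2\theta^{-J},\qquad0\le f<g\Big(1+\frac2{\kappa\theta}\Big). \tag{6}$$

*Proof.* Of two nodes of the same level, neither is an ancestor of the other. Their intervals are therefore disjoint. By (5) both are longer than $1/G_\ell$, so their left endpoints fall in different cells.

The left endpoint $\xi'$ of a child satisfies $\xi\le\xi'<\xi+|I_u|$. By (5), $G_\ell|I_u|<2/(\kappa\theta)$. Hence

$$ga\le G_{\ell'}\xi'<g\big(a+1+2/(\kappa\theta)\big).$$

Since $g$ is an integer, (6) follows. ∎

The $O(1)$ pairs $(\ell',f)$ in (6) form our mask. All parents in a row can exchange data with their children by running through it.

The *table* of a leaf contains all its items. The table of any other node contains its guests, its separator and its own probe $Q$. We label this probe $-\ell$, so that the labels within a table are distinct. Every guest of a child occurs in the table of its parent. By Lemma 2, $O(M_\ell^\alpha)$ entries per cell suffice, and all tables in row $\ell$ together take

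$$O(NM_\ell^{\alpha-1}) \tag{7}$$

words. Unused entries and cells hold dummies.

### 2.4. The time step

Round $v$ up to a power of two and put $T_\ell=\max\{1,K_\ell/v\}$. These numbers are nondecreasing powers of two. The algorithm runs as follows.

1. **Initialize.** Set $t=0$ and make all particles residents of the root.

2. **Predict.** Apply the predictor to the master records.

3. **Rebuild.** Skip this step unless $T_\ell$ divides $t$ for some level $\ell>\ell_0$. Otherwise let $L(t)\le L$ be the highest such level, and execute step 4 once to bring all guests up to date.

   Going up through rows $1,\dots,L(t)$, form the list of residents of each node by joining its own master records to the lists of its children. The maximal nodes of level at most $L(t)$ now have their complete sets $S_u$. They keep these sets, the roles of the items, their budgets and their intervals. Erase all their descendants.

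   Going down through rows $L(t),\dots,\ell_0+1$, cut every node. Write the sets, budgets and intervals of its children into their cells, and retain only its table. For $t=0$, only this downward sweep is needed.

4. **Distribute.** From the root downwards, copy the current record of every guest particle from the table of the parent.

5. **Collect the large particles.** For a probe $P\in S_u$, let $A_u(P)$ be the list of records of those particles of $S_u$ that touch $P$ and have radius at least $r_P$. By (2), it has at most $\lambda$ entries. In the leaves, compute it directly. Going upwards, put $H_u=A_{\rm out}(Q_u)$ and

   $$A_u(P)=\begin{cases}A_{\rm out}(P),&P\text{ outer},\\ A_{\rm in}(P)\cup\{j\in H_u:\ j\text{ touches }P,\ r_j\ge r_P\},&P\text{ inner}.\end{cases}\tag{8}$$

6. **Hand them down.** Each node receives a sphere $\Gamma_u$ and a list $E_u$ of records. At the root, $\Gamma_u$ is all of space and $E_u$ is empty. An outer child inherits both. An inner child receives the smaller of the spheres $\Gamma_u$ and $Q_u$, together with those members of $E_u\cup H_u$ that touch this smaller sphere.

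7. **Evaluate the forces.** In each leaf $u$, test every active particle $i$ against every particle $j\in S_u\cup E_u$ with $(r_j,j)>(r_i,i)$ in lexicographic order. If they touch, evaluate the interaction. Add the forces and torques to accumulators attached to the local copies of the two records.

8. **Return the forces.** Steps 4–6 move records only by copying and selection. We let each of these instructions write to fresh locations, and we retain the selection bits. Every location has an accumulator, which is zero before step 7.

   Run through these instructions backwards. For a copy $y\leftarrow x$, add the accumulator of $y$ to that of $x$. For a selection, add it to the accumulator of the operand that was selected. This is the reverse accumulation familiar from automatic differentiation [17].

9. **Correct.** Apply the corrector to the master records, increase $t$ by one, and return to step 2.

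**Lemma 4.** *The lists $E_u$ have at most $\lambda$ entries. In every time step each touching pair is evaluated exactly once, and each master record receives the total pair force and torque on its particle.*

*Proof.* A cut of level $\ell$ is made at a multiple of $T_\ell$ and is discarded at the next multiple. While it is in use, particle $i$ moves by at most

$$v(T_\ell-1)r_i\le(K_\ell-1)r_i .$$

So all cuts in use are valid. Rebuilding preserves the set, budget and interval at the root of each rebuilt subtree, so Lemmas 2 and 3 apply at all times.

The list $H_u$ consists of exactly the large particles of $S_u$ that touch $Q_u$. It is disjoint from $S_{\rm in}$. Lemma 1(c), applied with $i=P$, proves (8).

We next show by induction from the root that every node has three properties:

(i) Its active particles lie in $\Gamma_u$.

(ii) The members of $E_u$ are not in $S_u$, touch $\Gamma_u$, and have radii at least that of $\Gamma_u$.

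(iii) If $i$ is active in $u$ and a particle $j$ with $r_j\ge r_i$ touches $i$, then $j\in S_u\cup E_u$.

They hold at the root. They pass to an outer child by Lemma 1(c).

An active particle of the inner child lies in both $\Gamma_u$ and $Q_u$, which gives (i). Members of $E_u\cup H_u$ are not in $S_{\rm in}$ and are at least as large as the smaller of these two spheres, which gives (ii). For (iii), the induction hypothesis and Lemma 1(c) give $j\in S_{\rm in}\cup H_u\cup E_u$. Since $j$ touches $i$, it touches the smaller sphere, and so it is not discarded.

By (ii) and (2), $|E_u|\le\lambda$. The lexicographically smaller member of a touching pair is active in exactly one leaf. By (ii) and (iii), its partner occurs there exactly once.

Finally, each copy of a record descends from its master through a unique chain of copies and selections. Step 8 carries each contribution back along that chain. ∎

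## 3. Efficiency of the Algorithm

### 3.1. Proof of Theorem 1

The Appendix shows how to sort, compact, match and move tables of $B$ entries in all $G$ cells of a row at once. Each such operation takes $O(\log^2B)$ vector instructions and work $O(GB\log^2B)$.

Steps 4–6 use a bounded number of these operations per row, on tables of length $O(M_\ell^\alpha)$. Step 8 has the same cost up to a constant factor. Its instructions use the same array sections, so no instruction writes twice to one address.

Step 3 works with tables of length $O(M_\ell)$. A cut requires $O(1)$ sorts to find $c$, $\rho$ and $Y$, and $O(\ell)$ counts to find the layer. The classes, weights, budgets and intervals need elementwise operations and $O(1)$ further counts. The sets of the children are obtained by compaction.

Using $G_\ell=O(N/M_\ell)$ and $\log M_\ell=O(\ell)$, we obtain the following costs for row $\ell$.

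| Part | Instructions | Work | Executed |
|---|---|---|---|
| Predictor, corrector | $O(1)$ | $O(NM_\ell^{\alpha-1})$ | every step |
| Moving records and forces | $O(\ell^2)$ | $O(N\ell^2M_\ell^{\alpha-1})$ | every step |
| Pair forces ($\ell\le\ell_0$) | $O(1)$ | $O(N)$ | every step |
| Rebuilding | $O(\ell^2)$ | $O(N\ell^2)$ | at most every $T_\ell$ steps |

Since $\alpha<1$, the series $\sum_\ell\ell^2M_\ell^{\alpha-1}$ converges. The first three parts therefore need work $O(N)$ per step. Over $\tau$ steps, the work of rebuilding is at most a constant times

$$N\sum_{\ell\le L}\ell^2\Big\lceil\frac\tau{T_\ell}\Big\rceil\le NL^3+\tau N\sum_{\ell\ge1}\ell^2\min\{1,\,v\theta^{\eta\ell}\}. \tag{9}$$

The minimum equals $1$ for $O(\log2v)$ levels and decreases geometrically after that. The last sum is thus $O(\log^3 2v)$. The number of instructions in any step is $O(\sum_{\ell\le L}\ell^2)=O(\log^3N)$.

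It remains to bound the memory. The permanent tables take $O(N)$ words by (7). The fresh locations of steps 4–6 are bounded by the work of these steps, which is $O(N)$. The long tables of step 3 take $O(N)$ words per row. Only $J+1$ consecutive rows of them are needed at a time, because an edge of the tree spans at most $J$ levels. In particular, the maximal rebuilt nodes have levels above $L(t)-J$.

Together with Lemma 4, this proves Theorem 1. ∎

In the pipeline model of Ref. [2], an instruction of length $n$ takes $n+D$ clock periods. For bounded $v$ and $\tau\ge\log^3N$, the mean time per step is then

$$O(N+D\log^3N).$$

### 3.2. Proof of Theorem 2

**Upper bound.** We use the tight compaction theorem of Asharov et al. [18]. It states that the flagged entries of an array of $n$ records, each of $O(1)$ words, can be brought to the front by a deterministic algorithm with $O(n)$ operations and data-independent addresses. The algorithm only moves the records.

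This also gives an entry of prescribed rank in $O(n)$ operations. Use the median-of-medians algorithm [19], with ties broken by position. After each partition, compact the part containing the desired rank into a padded array of the fixed length $7n/10+O(1)$.

The sorts in a cut serve only to find $O(1)$ entries of prescribed rank or to compact a table. They can therefore be replaced by linear-time operations. In the search for the layer, compact the surviving centres into a table of half the length after each halving. This search then takes linear time as well.

Rebuilding row $\ell$ now costs $O(N)$. The factor $\ell^2$ disappears from (9), which leaves $O(N\log N+\tau N\log2v)$. The other steps are unchanged.

**Lower bound.** By *indivisible* we mean that records are copied or selected as wholes. They may also be updated individually, and arbitrary auxiliary quantities may be computed from them. In each step, a force operation must be applied to the two records of every touching pair. Both of our programs are of this kind. We use a counting argument of the type known for oblivious memories [20].

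For $v<10$ the claim holds because there can be $\lfloor N/2\rfloor$ touching pairs. Otherwise put $g=\lfloor v/5\rfloor\ge2$. Place sites at spacing $5$ on a line, and form $\lfloor N/2g\rfloor$ groups of $g$ consecutive sites. Fix a unit sphere at each site.

Each group also has $g$ mobile unit spheres. At every step they occupy, in an arbitrary order, the positions $3/2$ to the right of its sites. Any remaining particles rest far away. Preconditions 2 and 3 hold, and every mobile sphere touches exactly the fixed sphere at its current site. There are thus

$$(g!)^{\tau\lfloor N/2g\rfloor}$$

different histories of contacts.

Write down one bit for each selection, giving its outcome. Write down one bit for each force operation, saying whether its two particles touch. The addresses and the initial order of the records are fixed. So the selection bits determine which particle is in which location at every moment, and all the bits together determine the history of contacts. The work $W$ therefore satisfies

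$$W\ge\tau\Big\lfloor\frac N{2g}\Big\rfloor\log_2g!\ \ge\ \frac18\,\tau N\log_2g .$$

This proves Theorem 2. ∎

Taking $v=N$ shows that linear work is impossible in this model without a restriction on the displacements.

## 4. Application to Granular Material

The Hertzian force with normal and shear friction used in Ref. [2] satisfies precondition 1. For precondition 2 it suffices that no grain contain the centre of another. Seen from a point common to two grains, their centres then subtend an angle greater than $60^\circ$. Hence $k\le5$ in two dimensions and $k\le12$ in three. Precondition 3 holds with $v=1$ whenever the time step is too short for a grain to travel its own radius.

Rough walls can be made of particles whose positions are held fixed, and periodic boundaries are already included. Theorem 1 thus applies to the pipe flow of Ref. [2], however strongly the grains cluster.

Static friction [21] requires a stored tangential displacement for each contact. Keep it, with the label of the partner, in the record of the lexicographically smaller grain. By (2), $\lambda$ such slots per record suffice. The slots of a grain are all updated in the single leaf where it is active. Their new contents can be returned to the master in step 8, with all other copies contributing zero. The bounds are unchanged.

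For comparison, consider a spatial lattice with $O(1)$ particles per cell and a single mask, at volume fraction $\phi$. Its cells have side of order $r_{\min}$, and its mask must reach a distance $2r_{\max}$. Its work per step is of order

$$\frac N\phi\;\frac{\langle r^d\rangle}{r_{\min}^d}\;\Big(\frac{r_{\max}}{r_{\min}}\Big)^d .$$

Neither $\phi$ nor the radii enter Theorem 1.

As a second comparison, take $N/2$ boulders of radius $1$, each moving a distance $1$ per step, and a cloud of $N/2$ fine grains inside a unit ball. A common displacement bound must satisfy $d_{\max}\ge1$, so the parameter $k'$ of Ref. [9] is at least $N/2$. Theorem 1 still gives amortized work $O(N)$, provided the fine grains obey precondition 3 and the overlaps remain bounded.

## 5. Conclusion

Short range molecular dynamics can be vectorized completely with linear work and memory, without assuming high density or similar particle sizes. Bounded overlap and bounded displacement relative to each particle's own radius are sufficient. For programs with fixed addresses and indivisible records, the optimal cost of displacements of $v\le N$ radii is a factor $\Theta(\log2v)$.

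The work bounds hold for every admissible trajectory, but they are amortized: a step that rebuilds the whole tree costs $O(N\log^3N)$ in the vector program. The constants produced by the proof are very large. The algorithm has not been implemented, and we do not claim that it is faster than existing codes at practical system sizes.

## References

1. L. Verlet, *Phys. Rev.* **159**, 98 (1967).
2. V. Buchholtz and T. Pöschel, *Int. J. Mod. Phys. C* **4**, 1049 (1993); arXiv:cond-mat/9307035.
3. A. Munjiza and K. R. F. Andrews, *Int. J. Numer. Methods Eng.* **43**, 131 (1998).
4. K. He, S. Dong and Z. Zhou, *Phys. Rev. E* **75**, 036710 (2007).
5. V. Ogarko and S. Luding, *Comput. Phys. Commun.* **183**, 931 (2012).
6. J. M. Monti, J. T. Clemmer, I. Srivastava, L. E. Silbert, G. S. Grest and J. B. Lechman, arXiv:2208.07263 (2022).
7. S. Páll and B. Hess, *Comput. Phys. Commun.* **184**, 2641 (2013).
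8. F. Thaler and S. Keller, arXiv:2602.19873 (2026).
9. M. de Berg, M. Roeloffzen and B. Speckmann, "Kinetic compressed quadtrees in the black-box model with applications to collision detection for low-density scenes", *Proc. ESA* (2012).
10. D. Eppstein, M. T. Goodrich and R. Tamassia, *Proc. ACM GIS* (2010); arXiv:1009.1904.
11. G. L. Miller, S.-H. Teng, W. Thurston and S. A. Vavasis, *J. ACM* **44**, 1 (1997).
12. W. D. Smith and N. C. Wormald, *Proc. FOCS* (1998), p. 232; S. Har-Peled, arXiv:1105.0103 (2011).
13. S. Har-Peled and S. Mazumdar, *Algorithmica* **41**, 147 (2005).
14. S. N. Bhatt and F. T. Leighton, *J. Comput. Syst. Sci.* **28**, 300 (1984).
15. C. E. Leiserson, *IEEE Trans. Comput.* **C-34**, 892 (1985).
16. N. Pippenger and M. J. Fischer, *J. ACM* **26**, 361 (1979).
17. W. Baur and V. Strassen, *Theor. Comput. Sci.* **22**, 317 (1983).
18. G. Asharov, I. Komargodski, W.-K. Lin, K. Nayak, E. Peserico and E. Shi, "OptORAMa: Optimal oblivious RAM", *J. ACM* **70** (2023), doi:10.1145/3566049.
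19. M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan, *J. Comput. Syst. Sci.* **7**, 448 (1973).
20. O. Goldreich and R. Ostrovsky, *J. ACM* **43**, 431 (1996).
21. P. A. Cundall and O. D. L. Strack, *Géotechnique* **29**, 47 (1979).
22. K. E. Batcher, *Proc. AFIPS Spring Joint Computer Conference* **32**, 307 (1968).
23. H. S. Stone, *IEEE Trans. Comput.* **C-20**, 153 (1971).

## Appendix. Table Operations with Constant Strides

Consider $G$ tables of $B\ge2$ entries each, where $G$ and $B$ are powers of two. Each field is one array, with entry $e$ of cell $a$ at address $eG+a$. Results computed from dummy entries are discarded by selection.

1. **Elementary operations.** Concatenating, truncating or padding all tables is a contiguous copy. Access to the preceding entry is a shift by $G$. A count, a minimum, or the extraction of one marked entry takes $\log_2B$ rounds, each combining the two halves of the remaining array. Broadcasting one value per cell takes $\log_2B$ doublings. Each of these operations has work $O(GB)$.

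   The array of entry numbers $e$, or of one binary digit of $e$, is also generated by doubling. It lets us mark an entry whose position depends on the data. It also gives $q=\lceil\beta|X|\rceil$ as the number of $e$ with $e<\beta|X|$.

2. **Sorting.** Batcher's bitonic network [22] has $\log_2B$ phases. Each phase performs comparisons and exchanges across binary digits of $e$ in descending order, with the direction given by another digit of $e$.

   Following Stone [23], use the perfect shuffle. It copies the first half of the array to the even addresses and the second half to the odd addresses, using two instructions of stride $2$. A shuffle rotates the digits of the address, so successive shuffles bring the digits of $e$ to the leading position in descending order. An exchange across the leading digit is an elementwise operation between the two halves. The direction bits are shuffled along with the data.

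   One phase thus takes $\log_2B$ shuffles, with exchanges where required, followed by $\log_2B$ inverse shuffles. A sort takes $O(\log^2B)$ instructions and work $O(GB\log^2B)$.

3. **Compaction and matching.** To compact a table, sort it by a flag and truncate it. To transfer a field between equally labelled entries of two tables, concatenate them and sort by label, with source entries before destination entries. Let each destination entry select the field of its predecessor if that is a source entry with the same label. Then sort back by the original positions.

4. **Moving through the mask.** Fix a mask position $(\ell',f)$, and let row $\ell'$ have $gG$ cells. Give it a buffer with $B$ entries per cell. Entry $e$ of cell $ga+f$ has address

   $$e\,gG+ga+f=g(eG+a)+f .$$

   These addresses form one section of stride $g$.

   Each parent stores the level and the left endpoint $\xi'$ of each child. It tests whether that level is $\ell'$ and whether

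   $$ga+f\le G_{\ell'}\xi'<ga+f+1 .$$

   The result is broadcast over its table and controls a selection that moves the data in either direction. If $ga+f\ge gG$, the test fails and nothing is changed; $O(1)$ spare words at the end of the buffer keep all addresses in range. By Lemma 3, $g$ and the number of mask positions are bounded. A complete exchange between parents and children therefore takes $O(\log B)$ instructions and work $O(GB)$.
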